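\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Commutators and inclusions of positive cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tanimoto's theorem that an
inclusion between the positive cones of two von Neumann algebras with a
common cyclic vector comes from an inclusion of the algebras, apart from a
tracial summand. The proof needs no type decomposition, matrix units,
comparison of projections or unbounded operators.
\end{abstract}

\section{Introduction}

A von Neumann algebra $\cM$ with a cyclic separating vector $\xi_0$ can be
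largely reconstructed from cones in the underlying Hilbert space. Connes
\cite{connes} proved that the natural cone determines $\cM$ up to replacing
a central summand by its commutant. Tanimoto \cite{tanimoto} showed that the
cone $\cP^\sharp=\overline{\cM_+\xi_0}$ also detects inclusions. If $\xi_0$
is cyclic for a second algebra $\cN$ and
$\overline{\cN_+\xi_0}\subset\cP^\sharp$, then one central summand of $\cN$
lies in $\cM$. On the other summand the vector is tracial, and the image of
that summand under the modular conjugation lies in $\cM$.

The proof in \cite{tanimoto} constructs a Jordan homomorphism
$\alpha:\cN\to\cM$, decomposes $\cN$ into types, and applies the theorem of
Jacobson and Rickart \cite{jr} on matrix rings. The properly infinite and
finite parts are then handled separately, the latter through a lemma on
inclusions of finite algebras. In this paper we treat all types at once.
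Apart from elementary Hilbert space theory, we use only the spectral theorem
and the double commutant theorem.

In the second section we construct $\alpha$. The map is Tanimoto's, but we
obtain it from a bounded form, and its Jordan property comes from equality
in Kadison's Schwarz inequality \cite{kadison2}.

In the third section we split $\alpha$ into a homomorphism and an
antihomomorphism. The point is that the operators
$\alpha([x,y])+[\alpha(x),\alpha(y)]$ commute with the operators
$\alpha([a,b])-[\alpha(a),\alpha(b)]$, by the Jacobi identity. It follows
quickly that the two families annihilate each other.

In the final section we prove the main theorem,
\cite[Theorem 2.10]{tanimoto}, as Theorem \ref{main}. The computations that
identify the two parts of $\alpha$ follow \cite{tanimoto}, while the lemma on
finite algebras is replaced by a one-line identity. We also obtain the
companion result without cyclicity, \cite[Theorem 2.8]{tanimoto}, which is
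not needed for the main theorem.

The statement proved in the third section is due to Kadison
\cite[Theorem 10]{kadison1} and St{\o}rmer \cite[Theorem 3.3]{stormer}, and
several ingredients of our proof are known. The identities (\ref{jordan})
and (\ref{diagonal}) below are classical \cite{jr,herstein}; see the survey
\cite{bz}. Double commutators were used to study such maps in \cite{jr} and
by Miers \cite{miers}. The two successive linearizations in Proposition
\ref{split} are those of Bre\v{s}ar \cite{bresar}, who works in rings without
nilpotent elements. Lemma \ref{commute} takes the place of that hypothesis,
and it ends with a familiar special case of the Kleinecke--Shirokov theorem
\cite{kleinecke}. Recently Cao Minh Nam \cite{nam} proved, by a longer
multilinear argument, that the same two families annihilate each other when
the domain $A$ is an algebra generated by $[[A,A],[A,A]]$. None of these
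results is assumed below.

\section{The map associated with an inclusion of cones}

Throughout, $\cM$ and $\cN$ are von Neumann algebras on a Hilbert space
$\cH$, the vector $\xi_0$ is cyclic and separating for $\cM$ (hence also for
$\cM'$), and
\[
 \overline{\cN_+\xi_0}\subset\cP^\sharp=\overline{\cM_+\xi_0}.
\]
We write $[x,y]=xy-yx$, $x\circ y=xy+yx$, and $p^\perp=I-p$ for a projection
$p$.

\begin{lemma}\label{map}
For each $x\in\cN$ there is a unique $\alpha(x)\in\cM$ with
$\alpha(x)\xi_0=x\xi_0$. The map $\alpha$ is linear, unital and positive,
and $\alpha(x\circ y)=\alpha(x)\circ\alpha(y)$ for all $x,y\in\cN$.
\end{lemma}

\begin{proof}
For $y\in\cM'$ we have $\ip{y\zeta}{y\xi_0}\ge0$ whenever
$\zeta\in\cM_+\xi_0$, and so whenever $\zeta\in\cP^\sharp$. Let $a\in\cN$
satisfy $0\le a\le I$. Taking $\zeta=a\xi_0$ and $\zeta=(I-a)\xi_0$, we get
\[
 0\le\ip{ya\xi_0}{y\xi_0}\le\|y\xi_0\|^2 .
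\]
Thus the form $(y_1\xi_0,y_2\xi_0)\mapsto\ip{y_1a\xi_0}{y_2\xi_0}$ on
$\cM'\xi_0$ is positive and bounded. The positive operator $\alpha(a)$
representing it satisfies $\alpha(a)y\xi_0=ya\xi_0$, so it commutes with
$\cM'$ and belongs to $\cM$. Such elements $a$ span $\cN$, and $\xi_0$ is
separating for $\cM$. This gives existence, uniqueness, linearity and
$\alpha(I)=I$. Being positive, $\alpha$ is bounded and preserves adjoints.

For self-adjoint $a\in\cN$ we have Kadison's inequality
$\alpha(a^2)\ge\alpha(a)^2$. Indeed, by norm approximation we may assume
that $a=\sum_i\lambda_ip_i$ is a finite spectral decomposition with
$\sum_ip_i=I$, and then
\[
 \alpha(a^2)-\alpha(a)^2
 =\sum_i(\alpha(a)-\lambda_i)\,\alpha(p_i)\,(\alpha(a)-\lambda_i)\ge0 .
\]
On the other hand, for every self-adjoint $a\in\cN$,
\[
 \ip{(\alpha(a^2)-\alpha(a)^2)\xi_0}{\xi_0}
 =\|a\xi_0\|^2-\|\alpha(a)\xi_0\|^2=0 .
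\]
Since $\xi_0$ is separating for $\cM$, we obtain $\alpha(a^2)=\alpha(a)^2$.
Polarization and linearity give the last assertion.
\end{proof}

\section{Decomposition of the Jordan homomorphism}

In any associative algebra we have
\begin{gather*}
 2xyx=x\circ(x\circ y)-x^2\circ y,\qquad
 [z,[x,y]]=(z\circ x)\circ y-(z\circ y)\circ x,\\
 [x,y]^2=x\circ(yxy)-xy^2x-yx^2y .
\end{gather*}
Hence $\alpha$ preserves these three expressions. In particular,
\begin{equation}\label{jordan}
 \alpha([z,[x,y]])=[\alpha(z),[\alpha(x),\alpha(y)]],\qquad
 \alpha([x,y])^2=[\alpha(x),\alpha(y)]^2 .
\end{equation}
Define two bilinear maps on $\cN$ by
\[
 D_\pm(x,y)=\alpha([x,y])\pm[\alpha(x),\alpha(y)] .
\]
Their values are skew-adjoint when $x$ and $y$ are self-adjoint. From
$2xy=x\circ y+[x,y]$ we get
\begin{equation}\label{defect}
 \alpha(xy)-\alpha(x)\alpha(y)=\tfrac12D_-(x,y),\qquad
 \alpha(xy)-\alpha(y)\alpha(x)=\tfrac12D_+(x,y),
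\end{equation}
and the first identity in (\ref{jordan}) gives
\begin{equation}\label{lie}
 [\alpha(z),D_\pm(x,y)]=\pm D_\pm(z,[x,y]) .
\end{equation}

\begin{lemma}\label{commute}
Every value of $D_-$ commutes with every value of $D_+$.
\end{lemma}

\begin{proof}
Put $F=D_-(a,b)$, $E=D_+(x,y)$ and $w=[x,y]$. By bilinearity we may take
$a$ and $b$ self-adjoint. By the definition of $F$ and by (\ref{lie}),
\begin{align*}
 [F,E]&=[\alpha([a,b]),E]-[\alpha(a),[\alpha(b),E]]
        +[\alpha(b),[\alpha(a),E]]\\
      &=D_+([a,b],w)-D_+(a,[b,w])+D_+(b,[a,w]).
\end{align*}
Using (\ref{lie}) once more, and then the Jacobi identity, we find for every
$z\in\cN$
\[
 [\alpha(z),[F,E]]
 =D_+\bigl(z,\ [[a,b],w]-[a,[b,w]]+[b,[a,w]]\bigr)=0 .
\]
So $[F,E]$ commutes with $\alpha(\cN)$, and hence with $F$. Therefore
\[
 e^{tF}Ee^{-tF}=E+t[F,E]\qquad(t\in\mathbb{R}).
\]
The left side is bounded in $t$ because $F$ is skew-adjoint. Thus $[F,E]=0$.
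\end{proof}

\begin{proposition}\label{split}
There is a projection $g\in\cM$ commuting with $\alpha(\cN)$ such that
$\beta=g\alpha(\cdot)$ is a $*$-homomorphism and
$\gamma=g^\perp\alpha(\cdot)$ is a $*$-antihomomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{commute}, $\alpha([x,y])$ commutes with
$[\alpha(x),\alpha(y)]$. So the second identity in (\ref{jordan}) reads
\begin{equation}\label{diagonal}
 D_-(x,y)D_+(x,y)=0 .
\end{equation}
Let $x,y,a,b$ be self-adjoint and put $F=D_-(x,y)$. Linearizing
(\ref{diagonal}) in $x$ gives $FD_+(a,y)=-D_-(a,y)D_+(x,y)$. We multiply on
the left by $F$ and use Lemma \ref{commute}:
\[
 F^2D_+(a,y)=-FD_+(x,y)\,D_-(a,y)=0 .
\]
As $F$ is skew-adjoint, $\ker F^2=\ker F$, and so $D_-(x,y)D_+(a,y)=0$.
Linearizing this in $y$ gives $FD_+(a,b)=-D_-(x,b)D_+(a,y)$, whence
\[
 F^2D_+(a,b)=-FD_+(a,y)\,D_-(x,b)=0 .
\]
By the same reasoning and bilinearity,
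\begin{equation}\label{orth}
 D_-(x,y)D_+(a,b)=0\qquad\text{for all }x,y,a,b\in\cN .
\end{equation}

Let $g$ be the projection onto the common kernel of all the $D_-(x,y)$. This
subspace is invariant under $\cM'$ and, by (\ref{lie}), under the
self-adjoint set $\alpha(\cN)$. So $g\in\cM\cap\alpha(\cN)'$. We have
$gD_-=D_-g=0$ by definition and $g^\perp D_+=0$ by (\ref{orth}). Now
(\ref{defect}) gives the assertion.
\end{proof}

\begin{lemma}\label{trace}
The functional $\tau(x)=\ip{\gamma(x)\xi_0}{\xi_0}$ is a trace on $\cN$.
\end{lemma}

\begin{proof}
By Proposition \ref{split}, $\gamma(xy-yx)=\alpha(xy)-\alpha(x)\alpha(y)$.
Hence
\[
 \tau(xy-yx)=\ip{y\xi_0}{x^*\xi_0}
 -\ip{\alpha(y)\xi_0}{\alpha(x^*)\xi_0}=0. \qedhere
\]
\end{proof}

\section{Recovery of the inclusion}

We first record what holds under the standing assumptions alone.

\begin{theorem}[Tanimoto]\label{general}
Exactly one of the following holds.
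\begin{enumerate}
\item There is a von Neumann subalgebra $\cM_1\subset\cM$ with
 $\overline{(\cM_1)_+\xi_0}=\overline{\cN_+\xi_0}$.
\item There is no such subalgebra, and $\cN$ has a nonzero finite direct
 summand $\cN_1$ such that $\cN_1\oplus\cN_1^{\mathrm{opp}}$ is isomorphic to
 a weakly closed $*$-subalgebra of $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounded map $\alpha$ is normal, since
$\ip{\alpha(x)y_1\xi_0}{y_2\xi_0}=\ip{x\xi_0}{y_1^*y_2\xi_0}$ for
$y_1,y_2\in\cM'$. So $\beta$ and $\gamma$ are normal. Their ranges are
therefore weakly closed, and their kernels are $\cN p^\perp$ and
$\cN q^\perp$ for central projections $p,q\in\cN$.

If $pq=0$, then $\beta(x)+\gamma(y)=\alpha(px+qy)$, so
$\cM_1=\alpha(\cN)=\beta(\cN)\oplus\gamma(\cN)$ is a von Neumann algebra.
Its positive elements are the $\alpha(a)^2=\alpha(a^2)$ with $a=a^*$, and
the first alternative holds.

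Thus, if the first alternative fails, $\cN_1=\cN pq$ is nonzero. Both
$\beta$ and $\gamma$ are injective on it, so
$\beta(\cN_1)\oplus\gamma(\cN_1)\subset\cM$ is isomorphic to
$\cN_1\oplus\cN_1^{\mathrm{opp}}$. The trace $\tau$ is faithful on $\cN_1$
because $\xi_0$ is separating for $\cM$. Hence $\cN_1$ is finite.
\end{proof}

The main theorem uses only Lemma \ref{map}, Proposition \ref{split} and
Lemma \ref{trace}.

\begin{theorem}[Tanimoto]\label{main}
Let $\xi_0$ be cyclic and separating for $\cM$ and cyclic for $\cN$, and
assume $\overline{\cN_+\xi_0}\subset\overline{\cM_+\xi_0}$. Then:
\begin{enumerate}
\item $\xi_0$ is separating for $\cN$;
\item $\cN e\subset\cM$ for a central projection $e$ of $\cN$;
\item $e^\perp\xi_0$ is a tracial vector for $\cN e^\perp$;
\item $J\cN e^\perp J\subset\cM$, where $J$ is the modular conjugation of
 $(\cN e^\perp,e^\perp\xi_0)$ on $e^\perp\cH$, extended by zero on $e\cH$.
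\end{enumerate}
Moreover, the subalgebra $\cN e\oplus J\cN e^\perp J$ of $\cM$ has the same
positive cone as $\cN$.
\end{theorem}

\begin{proof}
Let $e$ be the projection $g$ of Proposition \ref{split}. For $x,y\in\cN$,
\[
 exy\xi_0=\beta(xy)\xi_0=\beta(x)\alpha(y)\xi_0=\beta(x)y\xi_0 .
\]
By cyclicity, $ex=\beta(x)$. Applying this to $x^*$ and taking adjoints
gives $xe=\beta(x)$. Thus $e\in\cN'$ and $\cN e\subset\cM$.

Put $\eta=e^\perp\xi_0$. Then $x\eta=e^\perp x\xi_0=\gamma(x)\xi_0$, so
$\ip{x\eta}{\eta}=\tau(x)$. Hence $\eta$ is tracial by Lemma \ref{trace},
and it is cyclic for $\cN$ on $e^\perp\cH$. Consequently
$x\eta\mapsto x^*\eta$ extends to an antiunitary involution $J$ of
$e^\perp\cH$, which is the modular conjugation of $\eta$. We extend $J$ by
zero on $e\cH$, so that $Jx\xi_0=x^*\eta$. For $x,y\in\cN$,
\[
 Jx^*Jy\xi_0=yx\eta=\gamma(yx)\xi_0=\gamma(x)\alpha(y)\xi_0
 =\gamma(x)y\xi_0 .
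\]
Thus $Jx^*J=\gamma(x)\in\cM$, and
\begin{equation}\label{formula}
 \alpha(x)=xe+Jx^*J .
\end{equation}
If $x\xi_0=0$, then $\alpha(x)=0$, so both summands in (\ref{formula})
vanish and $x=0$. Hence $\xi_0$ is separating for $\cN$.

To see that $e\in\cN$, take $y\in\cN'$ and put $v=eye^\perp\in\cN'$. Since
$v^*\xi_0\in e^\perp\cH$, we have for all $x\in\cN$
\[
 \ip{x\xi_0}{v\xi_0}=\ip{v^*\xi_0}{x^*\xi_0}
 =\ip{v^*\xi_0}{Jx\xi_0}=\ip{x\xi_0}{Jv^*\xi_0}.
\]
So $v\xi_0=Jv^*\xi_0$. The left side lies in $e\cH$ and the right side in
$e^\perp\cH$, so $v\xi_0=0$, and $v=0$ because $\xi_0$ is cyclic for $\cN$.
Therefore $e^\perp\cH$ is invariant under $\cN'$, which means that
$e\in\cN$. This proves the four numbered assertions.

Finally, since $e$ is central in $\cN$, formula (\ref{formula}) shows that
$\alpha$ maps $\cN_+$ onto the positive part of
$\cN e\oplus J\cN e^\perp J$. As $\alpha(x)\xi_0=x\xi_0$, the two cones
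coincide.
\end{proof}

\end{document}
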